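# Small eigenvalues from a double count of minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elgart and Schmidt proved that $m$ small eigenvalues of a Hermitian $N\times N$ matrix are detected by an $m\times m$ submatrix of its inverse. We prove this by one double count of minors, which also improves their constant $1/(m!\,2^{m-1}N)$ to $1/(\sqrt m\,(N-m+1))$. We then treat their application, an $m$-level Wegner estimate for random block operators. That estimate needs a correction, and we prove the corrected form directly.

## 1. The main theorem

Let $\mathcal C_\varepsilon(A)$ be the number of eigenvalues of a Hermitian matrix $A$ in $(-\varepsilon,\varepsilon)$, counted with multiplicity. Write $G[R,T]$ for the submatrix of $G$ with rows $R$ and columns $T$, and put $G[R]=G[R,R]$. The Frobenius norm is $\|\cdot\|_F$.

**Theorem 1.** *Let $A$ be an invertible Hermitian $N\times N$ matrix, $G=A^{-1}$, $1\le m\le N$ and $\varepsilon>0$.*

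*(a) If $\mathcal C_\varepsilon(A)\ge m$, then some $m\times m$ submatrix $B=G[R,T]$ satisfies*
$$BB^*>\frac{K^2}{\varepsilon^2}\,I,\qquad K=\frac1{\sqrt m\,(N-m+1)}.$$
*In fact $\|B^{-1}\|_F<\varepsilon/K$.*

*(b) If some $m\times m$ submatrix $B$ of $G$ satisfies $BB^*>\varepsilon^{-2}I$, then $\mathcal C_\varepsilon(A)\ge m$.*

Since $B^*=G[T,R]$ and $K\ge 1/(m!\,2^{m-1}N)$, this contains the main theorem of Elgart and Schmidt [ES, Theorem 1.1].

**Earlier proofs.** The proof in [ES] selects indices one at a time. It uses an induction with Schur complements, rank-one perturbations and a lemma on positive block matrices. The selection is run once for rows and once for columns.

Better constants come from rank-revealing factorizations, where the results are stated for real matrices.

- Pan [P, Theorem 3.8] obtains $K=1/(m(N-m)+1)$ by two successive maximum-volume selections. Xu [X] sharpens the underlying column selection bound by a bounded factor.
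- The shortest earlier argument I know is that of Schork and Gondzio [SG, Lemma 4.4], building on [GT]. It gives $K=1/(m(N-m+1))$. It chooses two nested maximum-volume submatrices and compares two Schur complements with singular values.

**What is new.** The proof below has no induction, pivot rule, Schur complement or perturbation step. It sums over all submatrices and uses only the Cauchy–Binet formula and Cramer's rule. For $N\gg m$ it also gains a factor of order $\sqrt m$ over the maximum-volume bounds.

Averaging against squared determinants is the idea of volume sampling [DRVW]. Avron and Boutsidis [AB] use it to bound pseudoinverses of column submatrices. Zamarashkin and Osinsky [ZO] sample rows and columns together to bound the error of cross approximation. Here the two-sided sum is applied to the inverse of the submatrix itself.

## 2. Proof of Theorem 1

**(a)** Number the eigenvalues of $A$ so that $|\lambda_1|,\dots,|\lambda_m|<\varepsilon$. Let $s_j$ be the sum of the squared moduli of all $j\times j$ minors of $G$, with $s_0=1$. By Cauchy–Binet,
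$$s_j=\sum_{|R|=j}\det\big(G^2[R]\big)=\sum_{|I|=j}\ \prod_{l\in I}\lambda_l^{-2}.$$
A set $I$ of size $m-1$ misses some $l\le m$, and its term is $\lambda_l^2$ times the term of $I\cup\{l\}$. Hence
$$s_{m-1}\le(\lambda_1^2+\dots+\lambda_m^2)\,s_m<m\varepsilon^2s_m .$$
Each $(m-1)\times(m-1)$ submatrix of $G$ lies in exactly $(N-m+1)^2$ submatrices $B$ of size $m\times m$. Summing over all such $B$ gives
$$\sum_B\|\operatorname{adj}B\|_F^2=(N-m+1)^2s_{m-1}<\frac{\varepsilon^2}{K^2}\sum_B|\det B|^2 .$$
So some $B$ has $\|\operatorname{adj}B\|_F<(\varepsilon/K)|\det B|$. This $B$ is invertible, and $\|B^{-1}\|\le\|B^{-1}\|_F<\varepsilon/K$.

**(b)** If $B=G[R,T]$, then $G^2[R]\ge BB^*>\varepsilon^{-2}I$. By the min–max principle, $G^2$ has at least $m$ eigenvalues above $\varepsilon^{-2}$. ∎

The principal-submatrix version [ES, Corollary 1.2] follows with the same $K$. The set $R\cup T$ from (a) has at most $2m$ elements. If $\gamma\supset R\cup T$ and $G[\gamma]$ is invertible, then (b) applied to $G[\gamma]^{-1}$ gives $\mathcal C_{\varepsilon/K}(G[\gamma]^{-1})\ge m$. For the converse, take $\gamma=\{1,\dots,N\}$.

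The proof of the main theorem is now complete. The rest of the paper concerns the application in [ES] and is independent of this section.

## 3. Random block operators

### 3.1. Statement

Let $H=H_0+\bigoplus_{x=1}^NA_x$ act on $(\mathbb C^k)^N$. Here $H_0$ is any deterministic Hermitian matrix, and the $A_x$ are independent random Hermitian $k\times k$ matrices. An energy $E$ can be absorbed in $H_0$, and a coupling constant $g$ replaces $\varepsilon$ by $\varepsilon/g$.

The hypothesis of [ES] involves a finite set $S$ of integers and constants $\kappa,\alpha>0$.

**(A)** For all $x$ and $a\in S$, the matrix $A_x-a$ is invertible, and
$$\mathbb P\Big(\big|\det\big((A_x-a)^{-1}+(J+a)^{-1}\big)\big|\le t\Big)\le\kappa t^\alpha$$
for all $t\in[0,1]$ and all Hermitian $J$ with $J+a$ invertible.

In [ES], $|S|=2nk$ and $m\le n$. We need only $|S|>2k$, which covers every $n\ge2$. Alternatively, $|S|>k$ suffices when $\|A_x\|\le1$ and $|a|\ge3$ on $S$. These two conditions are used in the original proof [ES, Proposition 3.2 and Lemma 3.3], although its statement omits them. We cover $n=1$ only under them.

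Theorem 1.3 of [ES] asserts that $H$ is almost surely invertible and that, for small $\varepsilon$,
$$\mathbb P(\mathcal C_\varepsilon(H)\ge m)\le C\,\big|(N\varepsilon)^\alpha\ln(N\varepsilon)\big|^m, \tag{1}$$
with no logarithm when $m=1$.

**The bound (1) is false as written.** Take $k=1$, $H_0=0$ and $\mathbb P(A_x\le t)=t^\alpha$ on $[0,1]$, with $\alpha\le1$. For $a\ge3$, the event in (A) confines $A_x$ to an interval of length at most $2a^2t$, so (A) holds. For $\varepsilon=N^{-1/\alpha}$, the count $\mathcal C_\varepsilon(H)$ is binomial with parameters $N$ and $1/N$. The left side of (1) therefore has a positive limit as $N\to\infty$. The right side tends to zero if $\alpha<1$, and equals zero if $\alpha=1$.

The original argument treats a random index set as fixed in [ES, Lemma 3.1]. To repair the statement, we replace $N^\alpha$ by $N$ and keep the logarithmic factor from vanishing.

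**Theorem 2.** *Assume (A), with $S$ as above. Then $\alpha\le1$, and the following hold for all $\varepsilon>0$, with constants depending on $k,\alpha,\kappa,S$.*

*(a) $H$ is almost surely invertible.*

*(b) $\mathbb P(\mathcal C_\varepsilon(H)\ge1)\le CN\varepsilon^\alpha$.*

*(c) $\mathbb P(\mathcal C_\varepsilon(H)\ge m)\le\big(CN\varepsilon^\alpha(1+|\ln\varepsilon|)\big)^m$ for every $m\ge1$.*

*(d) If $\alpha=1$ and $m\ge2$, then $\mathbb P(\mathcal C_\varepsilon(H)\ge m)\le C_m(N\varepsilon)^m(1+|\ln (N\varepsilon)|)^{m-2}$.*

If $\alpha<1$ and $N\varepsilon^\alpha\le1$, then $|\ln\varepsilon|\le|\ln (N\varepsilon)|/(1-\alpha)$. Hence in all cases we obtain the corrected form of (1):
$$\mathbb P(\mathcal C_\varepsilon(H)\ge m)\le C_m\big(N\varepsilon^\alpha(1+|\ln (N\varepsilon)|)\big)^m .$$
Part (d) saves two logarithms, and for $m=2$ it is a Minami estimate with no logarithm. Estimates without logarithms were known for scalar potentials [M, BHS, GV, CGK] and for Gaussian blocks [PSSS].

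### 3.2. One site

For Hermitian $k\times k$ matrices $X$, put $\Delta(X)=|\det(X+i)|$. By Cauchy–Binet, $\Delta(X)^2=\det(1+X^2)$ is the sum of the squared moduli of all minors of $X$, including the empty minor $1$. Let $\mathcal M$ be the linear span of these minors, as functions of $X$, with norm
$$\|q\|_\Delta=\sup_X|q(X)|/\Delta(X).$$
Throughout, $p$ denotes a function $c\det(X+J)$ with $J$ Hermitian and $c\ne0$.

We use only one consequence of (A): for some $L\ge1$, all such $p$ and all $t\ge0$,
$$\mathbb P\big(|p(A_x)|\le t\,\|p\|_\Delta\,\Delta(A_x)\big)\le Lt^\alpha. \tag{2}$$

To prove it, take $c=1$. Expanding $\det(X+J)$ in complementary minors and applying Cauchy–Schwarz gives $\|p\|_\Delta\le\Delta(J)$. By pigeonhole, some $a\in S$ is at distance at least $1/2$ from every eigenvalue $\lambda$ of $A_x$ and of $-J$. Then $|\lambda+i|\le C|\lambda-a|$ for all these eigenvalues, so
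$$\big|\det\big((A_x-a)^{-1}+(J+a)^{-1}\big)\big|=\frac{|\det(A_x+J)|}{|\det(A_x-a)\det(J+a)|}\le\frac{C\,|p(A_x)|}{\|p\|_\Delta\,\Delta(A_x)}.$$
A union bound over $a\in S$ gives (2).

If $D$ is Hermitian and $\|D\|\le1$, then
$$\Delta(X+D)=\big|\det\big(1+D(X+i)^{-1}\big)\big|\,\Delta(X)\le2^{\operatorname{rank}D}\Delta(X). \tag{3}$$
Let $\partial$ be the derivative with respect to one diagonal entry of $X$. Each $q\in\mathcal M$ is affine in that entry. Changing the entry by $\pm1$ and using (3) gives
$$|\partial q(X)|\le2\|q\|_\Delta\,\Delta(X). \tag{4}$$

### 3.3. Proof of (a)

Fix $0<s<\alpha$ and put $M=L\alpha/(\alpha-s)$. Given a set $T$ of sites, condition on the blocks outside $T$. Let $H(X)$ be $H$ with $A_x$ replaced by $X_x$ for $x\in T$, and put
$$F(X)=|\det H(X)|\Big/\prod_{x\in T}\Delta(X_x).$$
Writing $A=(A_x)_{x\in T}$, we claim that
$$\mathbb E\,F(A)^{-s}\le M^{|T|}F(X)^{-s}\qquad\text{for every }X. \tag{5}$$

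By integrating one site at a time, it suffices to take $T=\{x\}$. Suppose first that the restriction of $H$ to the other sites is invertible. Schur's determinant formula then shows that $\det H(X)$ has the form $p(X)$. Integrating the tail bound (2) gives
$$\mathbb E\big(\|p\|_\Delta/F(A)\big)^s\le1+\frac{Ls}{\alpha-s}\le M,$$
and (5) follows because $F(X)\le\|p\|_\Delta$. If the restriction is singular, replace $H_0$ by $H_0+\delta$ and apply Fatou's lemma as $\delta\to0$.

Now let $T$ contain all sites, and let each $X_x$ be a large multiple of the identity. The right side of (5) is finite, so $\det H\ne0$ almost surely. ∎

### 3.4. Proof of (b)

This is a discrete form of Wegner's argument [W]. For $r>0$ and $1\le j\le kN$, let
$$H_j=H+r\operatorname{diag}(1,\dots,1,0,-1,\dots,-1),$$
with the zero in position $j$. Let $H_j'$ be $H_j$ with row and column $j$ deleted.

Pass from $H-r$ to $H+r$ by raising the diagonal entries one at a time. If $\mathcal C_r(H)\ge1$, some eigenvalue crosses zero along the way. So $\det H_j+\tau\det H_j'=0$ for some $j$ and some $|\tau|\le r$. Therefore
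$$\{\mathcal C_r(H)\ge1\}\subset\bigcup_jE_j,\qquad E_j=\{|\det H_j|\le r|\det H_j'|\}. \tag{6}$$

Condition on all blocks except that of the site $x$ containing $j$. By (a) for the remaining sites and Schur's formula, almost surely $\det H_j=p(A_x)$ and $\det H_j'=\partial p(A_x)$, with $p$ as in §3.2. By (2) and (4), $E_j$ has conditional probability at most $L(2r)^\alpha$. Sum over $j$ with $r=\varepsilon$. ∎

This also shows that $\alpha\le1$. Otherwise, covering any bounded interval by $O(1/\varepsilon)$ intervals of length $\varepsilon$ and letting $\varepsilon\to0$ would show that it almost surely contains no eigenvalue.

### 3.5. Proof of (c)

We sum principal minors, as in [BHS, GV], but use fractional moments, as in [AM].

Let $G=H^{-1}$, let $I$ be a set of coordinates, and let $T$ be the set of sites meeting $I$. Jacobi's identity gives $\det G[I]=\det H[I^c]/\det H$. The numerator is the average of
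$$\Big(\prod_{j\in I}\sigma_j\Big)\det(H+\operatorname{diag}\sigma)$$
over the vectors $\sigma$ equal to $\pm1$ on $I$ and to zero elsewhere. So (3) gives $|\det G[I]|\le2^{|I|}\sup F/F(A)$. Since $|T|\le|I|$ and $s<1$, (5) yields
$$\mathbb E|\det G[I]|^s\le(2M)^{|I|}.$$

For $\eta>0$ we have
$$\prod_l\Big(1+\frac{i\eta}{\lambda_l}\Big)=\det(1+i\eta G)=\sum_I(i\eta)^{|I|}\det G[I],$$
where the $\lambda_l$ are the eigenvalues of $H$. Every factor on the left has modulus at least $1$. If $\mathcal C_\varepsilon(H)\ge m$, then $m$ of them have modulus at least $\eta/\varepsilon$. By subadditivity of $t\mapsto t^s$,
$$(\eta/\varepsilon)^{ms}\,\mathbb P(\mathcal C_\varepsilon(H)\ge m)\le\sum_I(2M\eta^s)^{|I|}=(1+2M\eta^s)^{kN}.$$
Choosing $\eta^s=1/(2MkN)$ bounds the probability by $e\,(2MkN\varepsilon^s)^m$. Finally take $s=\alpha(1-1/\ell)$ with $\ell=2+|\ln\varepsilon|$. Then $M=L\ell$ and $\varepsilon^s\le e\,\varepsilon^\alpha$. ∎

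## 4. The logarithm when $\alpha=1$

It remains to prove (d), which replaces $\ln\varepsilon$ by $\ln (N\varepsilon)$. We delete a coordinate and use interlacing, following [CGK]. For $k>1$ the remaining matrix still depends on the block containing that coordinate. We handle this by comparison with a reference block.

### 4.1. The reference block

Let $U$ be a Haar unitary $k\times k$ matrix, and let $Z=i(1+U)(1-U)^{-1}$. Every minor of $Z$ has the form $\det(PZ+Q)$ with constant $k\times k$ matrices $P,Q$, and
$$\frac{\det(PZ+Q)}{\det(Z+i)}=\det\Big(P\,\frac{1+U}2+Q\,\frac{1-U}{2i}\Big).$$
Given $p(X)=c\det(X+J)$, put $W=(J+i)^{-1}(J-i)U$, which is again Haar distributed, and put $d(W)=\det(1-W)$. For $q\in\mathcal M$ the last formula gives
$$\frac{p(Z)}{\det(Z+i)}=b\,d(W),\qquad\frac{q(Z)}{\det(Z+i)}=b\,f(W). \tag{7}$$
Here $b$ is a constant with $|b|=2^{-k}\|p\|_\Delta$, and $f$ is a polynomial of degree at most $k$ in the entries of $W$.

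The block $Z$ satisfies (2) with $\alpha=1$. Indeed, by Weyl's integration formula the eigenvalues $z_1,\dots,z_k$ of $W$ have density proportional to $\prod_{j<l}|z_j-z_l|^2$. If $z_1$ is the one closest to $1$, this density is at most $Cw$, where $w=\prod_{l\ge2}|1-z_l|$. The condition $|d(W)|\le t$ confines $z_1$ to an arc of length at most $\pi t/w$. Hence $\mathbb P(|d(W)|\le t)\le Ct$.

**Lemma 3.** *There are $c_0,C_0>0$, depending only on $k$, with the following property. Let $q$ be a matrix of any size with entries in $\mathcal M$, and let $\rho=\mathbb P(\|q(Z)\|>|p(Z)|)$. If $\rho\le c_0$, then for all Hermitian $X$,*
$$\|\partial q(X)\|\le C_0\big(|\partial p(X)|+\rho\,\|p\|_\Delta\,\Delta(X)\big).$$

*Proof.* By testing against unit vectors, which can only decrease $\rho$, we may assume that $q$ is scalar. In the notation (7), $\rho=\mathbb P(|f|>|d|)$.

The functions $f$ on the unitary group lie in a fixed finite-dimensional space, on which all norms are equivalent. Thus
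$$\sup|f|\le C\,\mathbb E|f|\le C(2^k+\rho\sup|f|).$$
For small $c_0$ this gives $\sup|f|\le C$. It follows that $|f(0)|\le C$ and that the function
$$\theta\mapsto|f(e^{i\theta}W)|-|d(e^{i\theta}W)|$$
is $C$-Lipschitz. This function takes the value
$$h_f(W)=\max\{|f(zW)|:\ d(zW)=0\}\le C,$$
so it is positive on a fraction at least $h_f(W)/C$ of the circle. By Haar invariance, $\mathbb Eh_f\le C\rho$.

The seminorm $f\mapsto\mathbb Eh_f$ is a norm on the subspace $\{f(0)=0\}$. Indeed, if it vanishes at such an $f$, then for almost every $W$ the polynomial $z\mapsto f(zW)$ has $k+1$ distinct zeros, so $f=0$. Subtracting a multiple of $d$ does not change $h_f$. Therefore
$$\sup|f-f(0)d|\le C\,\mathbb Eh_f\le C\rho .$$
By (7), $\|q-f(0)p\|_\Delta\le C\rho\|p\|_\Delta$. Now apply (4) to $q-f(0)p$. ∎

### 4.2. A recursion

Enlarge $L$ so that $Z$ satisfies (2). Order eigenvalues by $|\lambda_1|\le|\lambda_2|\le\cdots$, and put
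$$\Pi_m(H)=|\lambda_1\cdots\lambda_m|,\qquad\Phi_m(u)=\sup\mathbb P(\Pi_m(H)<u).$$
The supremum is over all $H_0$ and all $N$ independent blocks satisfying (2) with $\alpha=1$. Parts (a) and (b) apply to all these models, since their proofs used only (2). We may assume $m\le kN$.

We claim that for $m\ge2$ and $r,u>0$,
$$\mathbb P\Big(|\lambda_1|<r,\ \prod_{l=2}^m(|\lambda_l|+r)<u\Big)\le CNr\,\Phi_{m-1}(2C_0u). \tag{8}$$

On this event some $E_j$ from (6) occurs. Also $\Pi_{m-1}(H_j')<u$, by $\|H_j-H\|\le r$ and Cauchy interlacing.

Fix $j$, and condition on all blocks except that of the site $x$ containing $j$. As functions of this block, let
$$p=\det H_j,\qquad q=2C_0u\,\det H_j\cdot\Lambda^{m-1}(H_j^{-1}).$$
Here $\Lambda^{m-1}Y$ is the matrix of minors of $Y$ of order $m-1$. Its norm is the product of the $m-1$ largest singular values of $Y$. By Jacobi's identity, the entries of $q$ are constant multiples of minors of $H_j$, so they lie in $\mathcal M$. Moreover,
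$$\|q\|/|p|=2C_0u/\Pi_{m-1}(H_j).$$
Hence the number $\rho$ of Lemma 3, averaged over the other blocks, satisfies $\mathbb E\rho\le\Phi_{m-1}(2C_0u)$.

On $E_j$, the matrix $H_j'$ is almost surely invertible, because $H_j$ is. As the $(j,j)$ entry tends to infinity, $q/p\to\partial q/\partial p$ and $H_j^{-1}\to(H_j')^{-1}\oplus0$. So on $E_j\cap\{\Pi_{m-1}(H_j')<u\}$ we have
$$|p(A_x)|\le r|\partial p(A_x)|,\qquad\|\partial q(A_x)\|>2C_0|\partial p(A_x)|.$$

If $\rho\le c_0$, these inequalities and Lemma 3 give $|p(A_x)|\le r\rho\|p\|_\Delta\Delta(A_x)$. By (2), this has conditional probability at most $Lr\rho$. If $\rho>c_0$, then $E_j$ alone has conditional probability at most $2Lr\le2Lr\rho/c_0$. Averaging over the other blocks and summing over $j$ proves (8).

### 4.3. Proof of (d)

We show by induction on $m$ that
$$\Phi_m(t/N^m)\le C_m\,t\,(1+|\ln t|)^{m-1}\qquad(t>0). \tag{9}$$
The case $m=1$ is (b), and the case $t\ge1$ is trivial.

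Let $m\ge2$ and $t<1$, and suppose that $\Pi_m(H)<t/N^m$. Then $|\lambda_1|<1/N$. By (b), the event $|\lambda_1|<t/N$ has probability at most $Ct$.

Otherwise $r/2\le|\lambda_1|<r$ for one of the $O(1+|\ln t|)$ values of $r$ such that $Nr$ is a power of two in $[t,1]$. Since $|\lambda_l|+r\le3|\lambda_l|$, we then have
$$\prod_{l=2}^m(|\lambda_l|+r)<\frac{3^m\,t/(Nr)}{N^{m-1}}.$$
By (8) and the induction hypothesis, each $r$ contributes at most $C_mt(1+|\ln t|)^{m-2}$. Summing over $r$ gives (9).

Finally, apply (8) with $r=\varepsilon$ and $u=(2\varepsilon)^{m-1}$, and then (9):
$$\mathbb P(\mathcal C_\varepsilon(H)\ge m)\le CN\varepsilon\,\Phi_{m-1}\big(2C_0(2\varepsilon)^{m-1}\big)\le C_m(N\varepsilon)^m(1+|\ln (N\varepsilon)|)^{m-2}.\qquad∎$$

## References

[AB] H. Avron, C. Boutsidis, *Faster subset selection for matrices and applications*, SIAM J. Matrix Anal. Appl. 34 (2013); arXiv:1201.0127.

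[AM] M. Aizenman, S. Molchanov, *Localization at large disorder and at extreme energies: an elementary derivation*, Comm. Math. Phys. 157 (1993).

[BHS] J. Bellissard, P. Hislop, G. Stolz, *Correlation estimates in the Anderson model*, J. Stat. Phys. 129 (2007); arXiv:math-ph/0703058.

[CGK] J.-M. Combes, F. Germinet, A. Klein, *Generalized eigenvalue-counting estimates for the Anderson model*, J. Stat. Phys. 135 (2009).

[DRVW] A. Deshpande, L. Rademacher, S. Vempala, G. Wang, *Matrix approximation and projective clustering via volume sampling*, Theory Comput. 2 (2006).

[ES] A. Elgart, D. Schmidt, *Eigenvalue counting inequalities, with applications to Schrödinger operators*, J. Spectr. Theory 5 (2015), 251–278. Statements and numbering are quoted from arXiv:1306.3459.

[GT] S. Goreinov, E. Tyrtyshnikov, *The maximal-volume concept in approximation by low-rank matrices*, Contemp. Math. 280 (2001), 47–51.

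[GV] G. M. Graf, A. Vaghi, *A remark on the estimate of a determinant by Minami*, Lett. Math. Phys. 79 (2007).

[M] N. Minami, *Local fluctuation of the spectrum of a multidimensional Anderson tight binding model*, Comm. Math. Phys. 177 (1996).

[P] C.-T. Pan, *On the existence and computation of rank-revealing LU factorizations*, Linear Algebra Appl. 316 (2000).

[PSSS] R. Peled, J. Schenker, M. Shamis, S. Sodin, *On the Wegner orbital model*, arXiv:1608.02922.

[SG] L. Schork, J. Gondzio, *Rank revealing Gaussian elimination by the maximum volume concept*, arXiv:1802.02746.

[W] F. Wegner, *Bounds on the density of states in disordered systems*, Z. Phys. B 44 (1981).

[X] Z. Xu, *New lower bounds for the minimum singular value in matrix selection*, arXiv:2508.10452.

[ZO] N. Zamarashkin, A. Osinsky, *On the existence of a nearly optimal skeleton approximation of a matrix in the Frobenius norm*, Dokl. Math. 97 (2018).
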